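\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\title[Fujita's conjecture and nef tangent bundles]{Fujita's very ampleness conjecture for manifolds with nef tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcI}{\mathcal{I}}
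\newcommand{\mcO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\begin{abstract}
We show that the third power of an ample line bundle on a projective manifold with nef tangent bundle is very ample, in every dimension. We also prove Fujita's very ampleness conjecture for these manifolds, together with its version for higher jets, and we determine the extremal cases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and results}
Finding effective multiples of an ample line bundle which define an embedding is a basic problem in projective geometry. Let $L$ be an ample line bundle on a smooth projective variety $X$ of dimension $n$. Fujita \cite{fuj87} conjectured that $K_X+mL$ is globally generated for $m \geq n+1$ and very ample for $m \geq n+2$. For surfaces, both statements follow from Reider's theorem \cite{rei88}. In higher dimensions, a quadratic bound for global generation is due to Angehrn and Siu \cite{as95} and a linear one to Han \cite{han26}, and a proof of the conjectured bound is given in the preprint \cite{oai26}.

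Much less is known about very ampleness. As far as we know, no bound depending only on $n$ is available, even for $n=3$. In this paper we settle the problem for manifolds with nef tangent bundles. The first result says that the Lefschetz embedding theorem for Abelian varieties holds for all of them, with the same constant.

\begin{thm}\label{lef}
Let $X$ be a smooth projective variety with nef tangent bundle, and let $k \geq 0$. Then a tensor product of $k+2$ ample line bundles on $X$ is $k$-jet ample. In particular, if $L$ is ample, then $2L$ is globally generated and $3L$ is very ample.
\end{thm}

The second result is Fujita's conjecture in a sharp form. We write $r(X):=n-\tilde{q}(X)$, where $\tilde{q}(X)$ is the maximal irregularity of a finite \'etale covering of $X$.

\begin{thm}\label{fujita}
Let $X$ be a smooth projective variety of dimension $n \geq 1$ with nef tangent bundle, $L$ an ample line bundle, and $k \geq 0$.
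\begin{enumerate}
\item The line bundle $K_X+mL$ is $k$-jet ample if $m \geq n+k+1$ or $m \geq r(X)+k+2$. In particular, it is very ample for $m \geq n+2$.
\item The line bundle $K_X+(n+k)L$ fails to be $k$-jet ample if and only if $(X, L)$ is either $(\bP^n, \mcO(1))$ or $(\bP_C(\mcE), \mcO(1))$, where $\mcE$ is an ample vector bundle of rank $n$ and degree one on an elliptic curve $C$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $X$ and $L$ be as in Theorem \ref{fujita}. Then the Seshadri constant of $L$ is at least one at every point of $X$, and $K_X+2mL$ satisfies the property $N_p$ for $m \geq n+1+p$.
\end{cor}

The method also applies when only the anti-canonical bundle is nef.

\begin{thm}\label{anti}
Let $X$ be a smooth projective variety such that $-K_X$ is nef and $\pi_1(X)$ is torsion free. Put $r:=r(X)$ and $e:=\binom{r+1}{2}+1$. If $L$ is ample and $m \geq e(k(r+2)+2)$, then $mL$ and $K_X+mL$ are $k$-jet ample.
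\end{thm}

All these results are deduced from Theorem \ref{main}, which has no positivity assumption on $X$.

\subsection{Relation to existing works}
By Demailly, Peternell, and Schneider \cite{dps94}, a projective manifold with nef tangent bundle has a finite \'etale covering which is smoothly fibered over an Abelian variety, with Fano fibers of dimension $r(X)$. Campana and Peternell \cite{cp91} conjectured that such fibers are rational homogeneous. This is known in dimension at most five (see \cite{kan17} and the references there), and it is proved in general in the recent preprint \cite{hom26}. Theorems \ref{lef} and \ref{fujita} and Corollary \ref{cor} rely on \cite{hom26} when $r(X) \geq 6$, and only for the homogeneity of the fibers. Theorems \ref{anti} and \ref{main} do not use it.

The following special cases were considered before.
\begin{itemize}
\item On a rational homogeneous space, every ample line bundle is very ample.
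\item For Abelian varieties, Theorem \ref{lef} is due to Lefschetz for $k \leq 1$ and to Bauer and Szemberg \cite{bs97} in general. Pareschi and Popa \cite{pp03, pp04} gave a proof using the Fourier--Mukai transform, and their method applies to varieties mapping to an Abelian variety.
\item For \'etale quotients of Abelian varieties, the Lefschetz theorem and its analogues for jets and syzygies are stated by Chintapalli and Iyer \cite{ci14}, so we claim no priority for the statement in this case. Caucci \cite{cau25} pointed out a gap in the proof of their theorem on syzygies, and proved several cases of Mukai's conjecture for these varieties. We use no result of \cite{ci14}. See also \cite{km22} for global generation when $K_X$ is numerically trivial.
\item For projective bundles over curves, Fujita's very ampleness conjecture is treated by Dao \cite{dao26}.
\end{itemize}

The general case does not follow formally from these. First, sections on an \'etale covering need not descend, and there is no bound for the degree of the covering which is uniform in $n$. Second, $L$ may be much less positive than the pull-back of any ample line bundle on the base. For example, on the bundle $\bP_C(\mcE)$ in Theorem \ref{fujita}, with fiber $F$, the class $L-tF$ is nef only for $t \leq 1/n$.

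\subsection{Outline of the proof}
We write $X=X'/G$, where $X'$ maps to an Abelian variety $A$ and the finite group $G$ acts freely on $A$. Following Lefschetz and Pareschi--Popa, we construct sections on $X'$ by multiplying sections twisted by elements of $\Pic^0(A)$. To obtain sections on $X$, we have to control them along a whole $G$-orbit.

The key point is a divisibility. For a sheaf pulled back from $A/G$, the dimension of each cohomology group of a general twist is a multiple of $|G|$ (Proposition \ref{div}). Consider the evaluation of the sections of a generally twisted line bundle along an orbit. Its rank is a multiple of $|G|$ and its target has dimension $|G|$. Hence it is surjective as soon as it is non-zero. A single line bundle can therefore isolate one point of an orbit from all the others, however large $G$ is. We then separate jets by induction, using one line bundle at each step.

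The divisibility is proved by expressing a rank as an Euler characteristic. This idea is modeled on the work of Brown \cite{bro76} and of Farkas and Snider \cite{fs76} on zero divisors in group rings of torsion free groups.

\subsection{Open problems}
\begin{enumerate}
\item Corollary \ref{cor} gives Mukai's conjecture on syzygies only up to a factor of two, and we do not know how to remove this factor. No analogue of Theorem \ref{lef} holds for projective normality (see Remark \ref{normal}). We also do not know whether $3L$ is projectively normal on every \'etale quotient of an Abelian variety.
\item It would be interesting to remove the assumption on $\pi_1(X)$ from Theorem \ref{anti}. In general $G$ may have fixed points on $A$, and then Proposition \ref{div} does not apply.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{prelim} collects the results we need and ends with the statement of Theorem \ref{main}. This theorem is proved in Section \ref{sec main}. In Section \ref{sec appl} we deduce the results stated above.

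\begin{NaC}
All varieties are defined over $\mathbb{C}$, and points are closed points.
\begin{itemize}
\item Line bundles are written additively, and $\mcF(L):=\mcF \otimes L$.
\item $\fm_x$ is the ideal sheaf of a point $x$, and $\mcO_x:=\mcO_X/\fm_x$.
\item $D^b(X)$ is the bounded derived category of coherent sheaves, and $\mcH^i$ is the $i$-th cohomology sheaf.
\item $\bP_C(\mcE)$ is the bundle of one dimensional quotients of $\mcE$.
\item Given $f \colon X \to Y$, a sheaf $\mcF$ is \emph{$f$-generated} if $f^*f_*\mcF \to \mcF$ is surjective.
\end{itemize}
\end{NaC}

\section{Preliminaries}\label{prelim}

\subsection{Jet ampleness}

\begin{defin}
A line bundle $N$ on a projective variety $X$ is \emph{$k$-jet ample} if, for all points $x_1, \dots, x_{k+1} \in X$, not necessarily distinct, the map
\[
H^0(X, N) \to H^0\left(X, N \otimes \mcO_X/\fm_{x_1} \cdots \fm_{x_{k+1}}\right)
\]
is surjective.
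\end{defin}

Thus $0$-jet ample means globally generated, and $1$-jet ample means very ample. We need the relative form of a standard fact.

\begin{lem}\label{rel jet}
Let $f \colon X \to Y$ be a morphism of projective varieties. Let $L_0$ be an $f$-generated line bundle, let $L_1, \dots, L_j$ be $f$-very ample line bundles, and put $N:=L_0+\cdots+L_j$. Take points $x_1, \dots, x_{j+1} \in X$, and put $\mcI_0:=\mcO_X$ and $\mcI_l:=\fm_{x_1} \cdots \fm_{x_l}$. Then
\begin{enumerate}
\item $\mcI_l(N)$ is $f$-generated for $0 \leq l \leq j$;
\item $f_*N \to f_*(N \otimes \mcO_X/\mcI_l)$ is surjective for $0 \leq l \leq j+1$.
\end{enumerate}
In particular, if $Y$ is a point, then $N$ is $j$-jet ample.
\end{lem}

\begin{proof}
Let $1 \leq i \leq j$. Over an affine open set $V \subset Y$, the line bundle $L_i$ embeds $f^{-1}(V)$ into some $\bP^M \times V$. The ideal of a point of $\bP^M \times V$ is generated by linear forms and by functions on $V$. Hence $\fm_{x_i}(L_i)$ is $f$-generated. The sheaf $\mcI_l(N)$ is a quotient of
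\[
L_0 \otimes \fm_{x_1}(L_1) \otimes \cdots \otimes \fm_{x_l}(L_l) \otimes L_{l+1} \otimes \cdots \otimes L_j,
\]
which proves (1). Since $\mcI_l/\mcI_{l+1}=\mcI_l \otimes \mcO_{x_{l+1}}$, it follows that the map $f_*(\mcI_l(N)) \to f_*(N \otimes \mcI_l/\mcI_{l+1})$ is surjective for $l \leq j$. This gives (2) by induction on $l$.
\end{proof}

\subsection{Fourier--Mukai transform}
Let $A$ be an Abelian variety and $\widehat{A}:=\Pic^0(A)$. We denote by $P_\alpha$ the line bundle on $A$ given by $\alpha \in \widehat{A}$, and by $\Phi \colon D^b(A) \to D^b(\widehat{A})$ the integral functor defined by the Poincar\'e bundle.

\begin{thm}[{\cite[Theorem 2.2 and Section 3]{muk81}}]\label{mukai}
The functor $\Phi$ is an equivalence. It transforms the pull-back by a translation of $A$ into the tensor product with a line bundle, and the pull-back by a group automorphism of $A$ into the push-forward by the dual automorphism.
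\end{thm}

We also use two consequences of cohomology and base change.
\begin{itemize}
\item Let $E \in D^b(A)$. For $\alpha$ in a dense open subset of $\widehat{A}$, we have $h^i(A, E \otimes P_\alpha)=\rk \mcH^i(\Phi(E))$ for all $i$. In particular,
\begin{equation}\label{chi}
\chi(A, E)=\sum_i (-1)^i \rk \mcH^i(\Phi(E)).
\end{equation}
\item Let $E$ be a coherent sheaf with $H^i(A, E \otimes P_\alpha)=0$ for all $i>0$ and all $\alpha$. Then $\Phi(E)$ is a vector bundle whose fiber at $\alpha$ is $H^0(A, E \otimes P_\alpha)$, functorially in $E$.
\end{itemize}

\subsection{Manifolds with nef tangent bundles}
We recall three structure theorems.

\begin{thm}[{\cite[Main Theorem]{dps94}}]\label{dps}
Let $X$ be a smooth projective variety with nef tangent bundle, and let $X' \to X$ be a finite \'etale covering of maximal irregularity. Then the Albanese map of $X'$ is smooth and surjective, and its fibers are connected Fano manifolds with nef tangent bundles.
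\end{thm}

\begin{thm}[{\cite[Corollary 37.2]{hom26}}]\label{cp}
A Fano manifold with nef tangent bundle is a rational homogeneous space.
\end{thm}

We use Theorem \ref{cp} only through the following consequence: on such a manifold, nef line bundles are globally generated and ample line bundles are very ample.

\begin{thm}[\cite{zha96, pau97, cao19}]\label{cao}
Let $X$ be a smooth projective variety with $-K_X$ nef. Then $\pi_1(X)$ is virtually Abelian, and the Albanese map of $X$ is an analytically locally trivial fibration.
\end{thm}

\begin{defin}
A \emph{hyperelliptic variety} is a quotient $A/G$ of an Abelian variety $A$ by a finite group $G$ acting freely. We allow $G$ to be trivial and $A$ to be a point.
\end{defin}

\begin{lem}\label{fib}
Let $X$ be a smooth projective variety. Assume either that the tangent bundle is nef, or that $-K_X$ is nef and $\pi_1(X)$ is torsion free. Then there is a smooth morphism $f \colon X \to Y$ onto a hyperelliptic variety, with connected fibers of dimension $r(X)$. In the first case, the fibers are rational homogeneous.
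\end{lem}

\begin{proof}
We choose a finite \'etale Galois covering $X' \to X$, with group $G$ and Albanese map $a \colon X' \to A$, as follows.

In the first case, we take the Galois closure of a covering of maximal irregularity. Its irregularity is again maximal. By Theorems \ref{dps} and \ref{cp}, the map $a$ is smooth with rational homogeneous fibers.

In the second case, we take the covering given by a free Abelian normal subgroup of finite index in $\pi_1(X)$. It has maximal irregularity, and $a$ induces an isomorphism of fundamental groups. By Theorem \ref{cao} for $X'$ and the homotopy exact sequence, $a$ is smooth, and its fibers are connected and simply connected.

By the universal property of $a$, the group $G$ acts on $A$ so that $a$ is equivariant. Suppose that $g \in G$ fixes a point of $A$. Then $\langle g \rangle$ acts freely on the fiber $F$ over this point. In the first case, the order of $g$ divides $\chi(F, \mcO_F)=1$. In the second case, the morphism $F/\langle g \rangle \to X$ induces a homomorphism $\langle g \rangle=\pi_1(F/\langle g \rangle) \to \pi_1(X)$. Its composition with $\pi_1(X) \to G$ is injective, and $\pi_1(X)$ is torsion free. In both cases we get $g=1$.

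Hence $Y:=A/G$ is hyperelliptic and $a$ descends to $f \colon X \to Y$. The map $X' \to X \times_Y A$ is a morphism of $G$-torsors over $X$, so it is an isomorphism. Therefore $f$ is smooth and has the same fibers as $a$.
\end{proof}

We can now state the main technical result.

\begin{thm}\label{main}
Let $f \colon X \to Y$ be a morphism from a smooth projective variety to a hyperelliptic variety, and let $k \geq 0$. Let $L_0, \dots, L_{k+1}$ be line bundles on $X$ such that
\begin{enumerate}
\item $L_i-K_X$ is ample for every $i$;
\item $L_0$ and $L_{k+1}$ are $f$-generated, and $L_1, \dots, L_k$ are $f$-very ample.
\end{enumerate}
Then $L_0+\cdots+L_{k+1}$ is $k$-jet ample.
\end{thm}

\section{Proof of Theorem \ref{main}}\label{sec main}
Let $\pi \colon A \to Y=A/G$ be the quotient map and put $X':=X \times_Y A$. We denote the projections by $p \colon X' \to X$ and $a \colon X' \to A$. The morphism $p$ is \'etale of degree $|G|$, and $X'$ may be disconnected. For a coherent sheaf $\mcF$ on $X$ and $\alpha \in \widehat{A}$, we define
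\[
H^i_\alpha(\mcF):=H^i(X', p^*\mcF \otimes a^*P_\alpha).
\]
A short exact sequence of sheaves on $X$ gives a long exact sequence of these groups, and there are multiplication maps $H^0_\alpha(\mcF) \otimes H^0_\beta(\mcG) \to H^0_{\alpha+\beta}(\mcF \otimes \mcG)$. By flat base change and the projection formula,
\begin{equation}\label{base}
H^i_\alpha(\mcF)=H^i(A, \pi^*\dR f_*\mcF \otimes P_\alpha).
\end{equation}

\subsection{Divisibility of generic cohomology}

\begin{prop}\label{div}
For every $E \in D^b(Y)$ and every $i$, the rank of $\mcH^i(\Phi(\pi^*E))$ is divisible by $|G|$. Consequently, for every coherent sheaf $\mcF$ on $X$, the dimension of $H^i_\alpha(\mcF)$ is constant and divisible by $|G|$ for $\alpha$ in a dense open subset of $\widehat{A}$.
\end{prop}

\begin{proof}
We transport the standard t-structure of $D^b(\widehat{A})$ to $D^b(A)$, by putting
\[
\mathcal{D}^{\leq i}:=\{B \in D^b(A) : \mcH^j(\Phi(B))=0 \mbox{ for } j>i\}.
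\]
Every $g \in G$ acts on $A$ as the composition of a group automorphism and a translation. By Theorem \ref{mukai}, the functor $g^*$ preserves $\mathcal{D}^{\leq i}$.

Let $\iota \colon T \to \pi^*E$ be the truncation in degrees $\leq i$ for this t-structure. Thus $T \in \mathcal{D}^{\leq i}$, and every morphism from an object of $\mathcal{D}^{\leq i}$ to $\pi^*E$ factors uniquely through $\iota$. Let $c_g \colon g^*\pi^*E \to \pi^*E$ be the canonical isomorphism. Since $g^*T \in \mathcal{D}^{\leq i}$, there is a unique morphism
\[
\lambda_g \colon g^*T \to T \quad \mbox{with} \quad \iota \circ \lambda_g=c_g \circ g^*\iota.
\]
We have $c_1=\mathrm{id}$ and $c_{gh}=c_h \circ h^*c_g$. By uniqueness, the $\lambda_g$ satisfy the same identities.

It follows that every ordinary cohomology sheaf $\mcH^j(T)$ is a $G$-linearized coherent sheaf on $A$. As $G$ acts freely, we have $\mcH^j(T) \cong \pi^*\mcG_j$ for some coherent sheaf $\mcG_j$ on $Y$. The Riemann--Roch theorem for the \'etale covering $\pi$ gives
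\[
\chi(A, T)=\sum_j(-1)^j\chi(A, \pi^*\mcG_j)=|G|\sum_j(-1)^j\chi(Y, \mcG_j).
\]
On the other hand, by \eqref{chi},
\[
\chi(A, T)=\sum_{j \leq i}(-1)^j\rk \mcH^j(\Phi(\pi^*E)).
\]
Hence this sum is divisible by $|G|$ for every $i$. Subtracting the sums for $i$ and $i-1$, we get the first statement. The second one follows from \eqref{base}, with $E=\dR f_*\mcF$.
\end{proof}

\subsection{Separation of orbits}

\begin{defin}
A coherent sheaf $\mcF$ on $X$ is \emph{good} if it is $f$-generated, and $R^if_*\mcF=0$ and $H^i_\alpha(\mcF)=0$ for all $i>0$ and all $\alpha \in \widehat{A}$.
\end{defin}

Let $N$ be a line bundle with $N-K_X$ ample. Since $K_{X'}=p^*K_X$, the Kodaira vanishing theorem and its relative version give
\begin{equation}\label{kodaira}
R^if_*N=0, \qquad H^i_\alpha(N)=0 \qquad (i>0, \ \alpha \in \widehat{A}).
\end{equation}
In particular, the line bundles $L_i$ in Theorem \ref{main} are good.

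A section in $H^0_\alpha(\mcF)$ has a value in $p^*\mcF \otimes \mcO_{x'}$ at each point $x' \in X'$. This value is defined up to a non-zero scalar, which depends on a trivialization of $P_\alpha$ at $a(x')$. The next lemma is a case of the continuous global generation theorem of Pareschi and Popa \cite{pp03}. We include the short proof.

\begin{lem}\label{cgg}
Let $\mcF$ be a good sheaf, $x' \in X'$ a point, and $U \subset \widehat{A}$ a dense open subset. Then the values at $x'$ of the sections in $H^0_\alpha(\mcF)$, for $\alpha \in U$, span $p^*\mcF \otimes \mcO_{x'}$.
\end{lem}

\begin{proof}
Put $E:=\pi^*f_*\mcF$ and $z:=a(x')$. By \eqref{base}, we have $H^i(A, E \otimes P_\alpha)=H^i_\alpha(\mcF)$. Hence $\Phi(E)$ is a vector bundle with fibers $H^0_\alpha(\mcF)$. Since $\mcF$ is $f$-generated, the map $E \otimes \mcO_z \to p^*\mcF \otimes \mcO_{x'}$ is surjective.

Suppose that a non-zero linear form on $p^*\mcF \otimes \mcO_{x'}$ kills all the values in question. It defines a non-zero morphism $u \colon E \to \mcO_z$. Then $\Phi(u)$ is a morphism of vector bundles on $\widehat{A}$ which vanishes at every point of $U$, so $\Phi(u)=0$. This is impossible because $\Phi$ is an equivalence.
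\end{proof}

\begin{prop}\label{orbit}
Let $L$ be a good line bundle and $x \in X$ a point. Then there is a dense open subset $U(L, x) \subset \widehat{A}$ such that the evaluation map
\[
H^0_\beta(L) \to H^0_\beta(L \otimes \mcO_x) \cong \bigoplus_{x' \in p^{-1}(x)} \mathbb{C}
\]
is surjective for all $\beta \in U(L, x)$. Moreover, $L$ is nef.
\end{prop}

\begin{proof}
By Proposition \ref{div}, there is a dense open subset $U(L, x)$ on which the dimensions of $H^0_\beta(L)$ and $H^0_\beta(\fm_x(L))$ are constant and divisible by $|G|$. On this subset, the rank of the evaluation map is their difference. So it is constant and divisible by $|G|$. It is non-zero by Lemma \ref{cgg}. Since the target has dimension $|G|$, the map is surjective.

Let $\Gamma \subset X'$ be an irreducible curve. By Lemma \ref{cgg}, some line bundle numerically equivalent to $p^*L$ has a section which does not vanish identically on $\Gamma$. Hence $p^*L$ is nef, and so is $L$.
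\end{proof}

\begin{cor}\label{step}
Let $\mcF$ be a good sheaf and $L$ a good line bundle. Then
\[
H^0_\alpha(\mcF(L)) \to H^0_\alpha(\mcF(L) \otimes \mcO_x)
\]
is surjective for every $x \in X$ and every $\alpha \in \widehat{A}$.
\end{cor}

\begin{proof}
The target is a direct sum indexed by the points of $p^{-1}(x)$. Fix one such point $x'$. For each $\beta \in U(L, x)$, Proposition \ref{orbit} gives a section $s_\beta \in H^0_\beta(L)$ which is non-zero at $x'$ and vanishes at the other points of $p^{-1}(x)$. Consider the products
\[
t \cdot s_\beta \in H^0_\alpha(\mcF(L)), \qquad t \in H^0_{\alpha-\beta}(\mcF), \quad \beta \in U(L, x).
\]
Their images lie in the summand indexed by $x'$. They span this summand by Lemma \ref{cgg}, applied to the open set $\alpha-U(L, x)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Fix points $x_1, \dots, x_{k+1} \in X$. For $0 \leq j \leq k+1$, put
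\[
\mcI_j:=\fm_{x_1} \cdots \fm_{x_j}, \qquad N_j:=L_0+\cdots+L_j,
\]
where $\mcI_0=\mcO_X$. The $L_i$ are good, hence nef by Proposition \ref{orbit}. Therefore $N_j-K_X$ is ample, and \eqref{kodaira} holds for $N_j$. We prove by induction on $j$ that
\begin{equation}\label{ind}
H^i_\alpha(\mcI_j(N_j))=0 \qquad \mbox{for all } i>0 \mbox{ and all } \alpha \in \widehat{A}.
\end{equation}
For $j=0$ this is \eqref{kodaira}. Assume that it holds for some $j \leq k$.

First we show that $\mcI_j(N_j)$ is good. It is $f$-generated by Lemma \ref{rel jet} (1). The sheaf $\mcO_X/\mcI_j$ has finite support, so Lemma \ref{rel jet} (2) and \eqref{kodaira} give $R^if_*(\mcI_j(N_j))=0$ for $i>0$. The remaining condition is \eqref{ind}.

Next we show that
\begin{equation}\label{mid}
H^i_\alpha(\mcI_j(N_{j+1}))=0 \qquad \mbox{for all } i>0 \mbox{ and all } \alpha \in \widehat{A}.
\end{equation}
By \eqref{kodaira}, this is equivalent to the surjectivity of
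\[
H^0_\alpha(N_{j+1}) \to H^0_\alpha(N_{j+1} \otimes \mcO_X/\mcI_j).
\]
Choose $\beta$ in the intersection of the open sets $U(L_{j+1}, x_l)$ for $1 \leq l \leq j$. A general section $s \in H^0_\beta(L_{j+1})$ vanishes at no point over $x_1, \dots, x_j$. Hence the multiplication by $s$ gives an isomorphism
\[
H^0_{\alpha-\beta}(N_j \otimes \mcO_X/\mcI_j) \cong H^0_\alpha(N_{j+1} \otimes \mcO_X/\mcI_j).
\]
By \eqref{ind}, the space $H^0_{\alpha-\beta}(N_j)$ surjects onto the left hand side. This proves \eqref{mid}.

Now consider the exact sequence
\[
0 \to \mcI_{j+1}(N_{j+1}) \to \mcI_j(N_{j+1}) \to \mcI_j(N_{j+1}) \otimes \mcO_{x_{j+1}} \to 0.
\]
By Corollary \ref{step}, with $\mcF=\mcI_j(N_j)$ and $L=L_{j+1}$, the quotient map is surjective on $H^0_\alpha$ for every $\alpha$. Together with \eqref{mid}, this gives \eqref{ind} for $j+1$.

Finally, take $j=k+1$ and $\alpha=0$. The group $H^1(X, \mcI_{k+1}(N_{k+1}))$ is the $G$-invariant part of $H^1_0(\mcI_{k+1}(N_{k+1}))$, so it vanishes. Hence $N_{k+1}$ is $k$-jet ample.
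\end{proof}

\section{Proofs of Theorems \ref{lef}, \ref{fujita}, and \ref{anti}}\label{sec appl}
Throughout this section, $f \colon X \to Y$ is the morphism of Lemma \ref{fib}, and $r:=r(X)$. For a fiber $F$ we have $K_F=K_X|_F$. We use the following two facts.
\begin{itemize}
\item Since $-K_X$ is nef, $M-K_X$ is ample whenever $M$ is ample.
\item Let $M-K_X$ be ample. By Kodaira vanishing on the fibers, $f_*M$ is locally free and commutes with base change. So if $M$ is globally generated (resp.\ very ample) on every fiber, then it is $f$-generated (resp.\ $f$-very ample).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{lef}]
The fibers of $f$ are rational homogeneous, so every ample line bundle on $X$ is $f$-very ample. Hence Theorem \ref{main} applies to any $k+2$ ample line bundles.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{lef}, $mL$ separates $(m-2)$-jets at every point $x$, for all $m \geq 2$. The Seshadri constant of $L$ at $x$ is the limit of $s_m/m$, where $s_m$ is the largest order of jets separated by $mL$ at $x$ (\cite[Theorem 5.1.17]{laz04}). This proves the first statement. Bangere and Lacini \cite{bl25} proved that if $B$ is ample and globally generated on a smooth projective $n$-fold $X$, then $K_X+mB$ satisfies $N_p$ for $m \geq n+1+p$. We apply this to $B=2L$.
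\end{proof}

For the next proof we recall Fujita's theorem on nefness.

\begin{thm}[\cite{fuj87}]\label{nef}
Let $B$ be an ample line bundle on a smooth projective variety $F$ of dimension $d \geq 1$. Then $K_F+(d+1)B$ is nef, and $K_F+dB$ is nef unless $(F, B) \cong (\bP^d, \mcO(1))$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{fujita}]
We begin with the following claim:
\begin{itemize}
\item[($*$)] If $t \geq 1$ is an integer and $K_X+tL$ is nef on every fiber of $f$, then $K_X+mL$ is $k$-jet ample for $m \geq t+k+1$.
\end{itemize}
Indeed, put $L_0:=K_X+(m-k-1)L$. Then $L_0-K_X$ is ample, and $L_0$ is nef, hence globally generated, on every fiber. We apply Theorem \ref{main} with $L_1=\cdots=L_{k+1}=L$.

By Theorem \ref{nef}, we can always take $t=r+1$ in ($*$). Thus $K_X+mL$ is $k$-jet ample for $m \geq r+k+2$. If $r \leq n-2$, this covers all $m \geq n+k$. Two cases remain.

{\bf The case $r=n$.} Here $X$ is rational homogeneous. By Theorem \ref{nef}, $K_X+tL$ is globally generated for $t \geq n+1$, and also for $t=n$ unless $(X, L) \cong (\bP^n, \mcO(1))$. For these $t$, the line bundle $K_X+(t+k)L$ is $k$-jet ample by Lemma \ref{rel jet}.

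{\bf The case $r=n-1$.} Here $Y$ is an elliptic curve, and we already know the result for $m \geq n+k+1$. This completes the proof of (1).

Let $m=n+k$. If $n \geq 2$ and $K_X+(n-1)L$ is nef on every fiber, then ($*$) applies. Otherwise, either $n=1$, or by Theorem \ref{nef} some fiber satisfies $(F, L|_F) \cong (\bP^{n-1}, \mcO(1))$. In the latter case, the first Chern class of $K_X+nL$ vanishes on one fiber, and hence on all fibers since $f$ is smooth. A Fano manifold of dimension $n-1$ whose anti-canonical class is $n$ times an ample class is a projective space \cite{ko73}. So all the polarized fibers are $(\bP^{n-1}, \mcO(1))$. In both cases we get
\[
(X, L) \cong (\bP_Y(\mcE), \mcO(1)), \qquad \mcE:=f_*L,
\]
where $\mcE$ is ample of rank $n$. We have $\deg \mcE \geq 1$ and
\begin{equation}\label{scroll}
K_X+(n+k)L=f^*\det \mcE+kL.
\end{equation}

Assume that $\deg \mcE \geq 2$, and write $\det \mcE=D+D'$ with $D$ and $D'$ of positive degree. Since $-K_X$ is nef and $f$-ample, the classes $f^*D-K_X$ and $f^*D'-K_X$ are ample. Theorem \ref{main}, with
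\[
L_0=f^*D, \qquad L_1=\cdots=L_k=L, \qquad L_{k+1}=f^*D',
\]
shows that the line bundle \eqref{scroll} is $k$-jet ample. This proves the `only if' part of (2).

{\bf The exceptional pairs.} For $(\bP^n, \mcO(1))$, we have $K_X+(n+k)L=\mcO(k-1)$, which is not $k$-jet ample.

Let $\mcE$ be ample of rank $n$ and degree one on an elliptic curve $C$. We claim that $\mcE$ has a quotient line bundle of degree one. This is clear for $n=1$. For $n \geq 2$, take any line bundle $M$ of degree one. Then $\chi(C, \mcE^\vee \otimes M)=n-1>0$, so there is a non-zero map $\mcE \to M$. Its image is ample, so it is equal to $M$.

The corresponding section $\Gamma \subset \bP_C(\mcE)$ is an elliptic curve on which the line bundle \eqref{scroll} has degree $k+1$. A line bundle $N$ of degree $k+1$ on $\Gamma$ is not $k$-jet ample, since for $Z \in |N|$ the map $H^0(\Gamma, N) \to H^0(Z, N|_Z)$ has cokernel $H^1(\Gamma, \mcO_\Gamma) \neq 0$. Jet ampleness is preserved by restriction, so \eqref{scroll} is not $k$-jet ample.
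\end{proof}

\begin{rmk}\label{normal}
An ample bundle $\mcE$ of degree one on $C$ is indecomposable. By Atiyah's results \cite{ati57}, it is stable and $\bP_C(\mcE) \cong \Sym^nC$. The relative tangent bundle is a quotient of $f^*\mcE^\vee \otimes \mcO(1)$, which is nef by the stability of $\mcE$. So $\Sym^n C$ has nef tangent bundle, and the second exception in Theorem \ref{fujita} occurs in every dimension. The section $\Gamma$ above also shows that the number $k+2$ in Theorem \ref{lef} cannot be lowered.

Fix a point $o \in C$, and let $L$ be the ample line bundle on $\Sym^nC$ which pulls back to $\mcO_C(o)^{\boxtimes n}$. For $m \geq 1$ we have $h^0(mL)=\binom{n+m-1}{m-1}$, a polynomial of degree $m-1$ in $n$. For fixed $m$ and large $n$, we get $h^0(mL)^2<h^0(2mL)$. Hence no fixed multiple of $L$ is projectively normal for all $n$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{anti}]
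Let $F$ be a fiber of $f$ and $B:=L|_F$. The divisor $-K_F$ is nef. We use two known results on the $r$-dimensional manifold $F$.
\begin{enumerate}
\item If $N$ is ample and $N^{d}.Z>\binom{r+1}{2}^{d}$ for every subvariety $Z$ of dimension $d>0$, then $K_F+N$ is globally generated (\cite{as95}, \cite[Theorem 5.8]{kol97}).
\item If $H$ is ample and globally generated and $N$ is nef, then $K_F+(r+2)H+N$ is very ample (\cite[Examples 1.8.22 and 1.8.23]{laz04}).
\end{enumerate}
Applying (1) to $N=tB$ and $N=tB-K_F$, we see that $K_F+tB$ and $tB$ are globally generated for $t \geq e$. Applying (2) to $H=eB$ and $N=-K_F$, we see that $e(r+2)B$ is very ample.

Put $t:=m-ke(r+2)-e$, so that $t \geq e$. The result now follows from Theorem \ref{main} with
\[
L_1=\cdots=L_k=e(r+2)L, \qquad L_{k+1}=eL,
\]
and with $L_0=tL$ or $L_0=K_X+tL$.
\end{proof}

\end{document}
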